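\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Angular variation and mixed multiple orthogonality]{Angular variation and the spectral Favard theorem\\ for bounded banded matrices\\ with positive bidiagonal factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

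\begin{abstract}
The triangle inequality for angles in the complex plane gives a short proof of the spectral Favard theorem of Branquinho, Foulqui\'e-Moreno and Ma\~nas for bounded banded matrices with a positive bidiagonal factorization. The proof uses no minors, no oscillation theory and no selection principle. The mixed multiple Gauss quadrature is recovered as an application.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the positivity of the spectral measures of certain banded matrices that are in general not symmetrizable. For a Jacobi matrix, Favard's theorem provides a positive measure that makes the recursion polynomials orthogonal, cf.\ \cite{Chihara}. We give an elementary proof of the corresponding theorem for a band of any width, under the hypothesis that a shift of the matrix is a product of positive bidiagonal factors.

A wider band leads to mixed multiple orthogonality, in which two families of vector polynomials are paired by a rectangular matrix of measures. For the algebraic theory see Sorokin and Van Iseghem \cite{SVI}, and for non-intersecting Brownian motions see Daems and Kuijlaars \cite{DK}. Favard theorems that produce linear functionals, with no claim on their sign, are well known, cf.\ \cite{Kaliaguine,SVI,Sokal}. The difficulty is to obtain positive measures. For Hessenberg matrices with two nonzero diagonals this was done by Aptekarev, Kaliaguine and Van Iseghem \cite{AKV}.

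Branquinho, Foulqui\'e-Moreno and Ma\~nas found that a positive bidiagonal factorization is sufficient, first for Hessenberg matrices \cite{BFM0} and then for all bounded banded matrices \cite{BFM}. They express the eigenvectors of the truncations as determinants of recursion polynomials and normalize them through a Christoffel--Darboux formula. The signs come from the Gantmacher--Krein theory \cite{GK} (simple spectrum, strict interlacing, sign changes of eigenvectors), applied along two chains of Darboux transformations, and Helly's theorems give the limit. The same authors studied normality in \cite{BFM1} and carried the method over to unbounded matrices in \cite{BFM2}. For recent uses of the theorem see \cite{Manas1,Manas3}.

A second approach to positivity shows that all the Hankel minors of a sequence are nonnegative and then appeals to the solution of the Stieltjes moment problem. It was developed for production matrices and branched continued fractions by P\'etr\'eolle, Sokal and Zhu \cite{PSZ}. Ma\~nas \cite{Manas2} follows it, by means of planar networks, for the radial moments attached to a positive bidiagonal factorization. Both approaches rest on total positivity.

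Throughout, $p,q\in\N$ and $T=(T_{i,j})_{i,j\in\N_0}$ is a real matrix with
\begin{align}\label{eq:band}
T_{i,j}&=0\quad\text{unless } -p\leqslant j-i\leqslant q, & T_{n+p,n}\,T_{n,n+q}&\neq0,\quad n\in\N_0.
\end{align}
It is bounded if $\|T\|_\infty=\sup_i\sum_j|T_{i,j}|<\infty$. We write $T^{[N]}=(T_{i,j})_{i,j=0}^N$, and $e_0,e_1,\dots$ for the coordinate vectors. A vector that multiplies a truncated matrix is understood to be truncated as well.

The main theorem of \cite{BFM} is Theorem~\ref{teo:Favard} below. Our proof depends on one observation. Add up the angles between consecutive entries of a complex vector. A positive bidiagonal factor cannot increase this sum, and a scalar factor does not change it. When this is applied to the first column of a resolvent, it shows that the Weyl functions have nonpositive imaginary part in the upper half-plane (Theorem~\ref{teo:key}). This one step replaces the determinantal identities and all the oscillation theory. The only results that the proof quotes are the Weierstrass approximation theorem and the Riesz representation theorem.

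Several ingredients are not new. Section~\ref{sec:recursion} is a form of the algebraic Favard theorem mentioned above. The initial conditions, the cyclic permutation of factors and the path count of Section~\ref{sec:Gauss} come from \cite{BFM}. The view of bidiagonal matrices as cutting the corners of a polygon, and so diminishing quantities such as sums of angles, belongs to geometric design, see Goodman and Micchelli \cite{GM} and Carnicer, Goodman and Pe\~na \cite{CGP}. Compare also Milnor's treatment of the total curvature of polygons \cite{Milnor}. What we have not found elsewhere is the use of this monotonicity, with its two boundary terms, on the resolvent.

The rest of this introduction collects two classical facts and recalls the symmetric case, which serves as our model.

\subsection{Positive functionals and rational functions}

\begin{lemma}[Positive functionals]\label{lem:Riesz}
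Let $\Delta$ be a compact interval and $\ell$ a linear functional on $\R[x]$ such that $\ell(f)\geqslant0$ whenever $f\geqslant0$ on $\Delta$. Then $\ell$ is integration against a unique finite positive Borel measure on $\Delta$.
\end{lemma}
\begin{proof}
The hypothesis, applied to $\max_\Delta|f|\pm f$, gives $|\ell(f)|\leqslant\ell(1)\max_\Delta|f|$. By the Weierstrass theorem $\ell$ extends uniquely to a positive functional on $C(\Delta)$, and the Riesz theorem applies.
\end{proof}

\begin{lemma}[Positive residues]\label{lem:residues}
Let $F$ be a rational function with real coefficients and $F(\infty)=0$. If $\im F(z)\leqslant0$ for all but finitely many $z$ with $\im z>0$, then $F(z)=\sum_kc_k/(z-\lambda_k)$ with $\lambda_k\in\R$ and $c_k>0$.
\end{lemma}
\begin{proof}
The poles are symmetric under conjugation, so consider a pole $\lambda$ with $\im\lambda\geqslant0$, of order $m$. As $r\downarrow0$ we have $r^mF(\lambda+r\mathrm e^{\mathrm it})\to c\,\mathrm e^{-\mathrm imt}$ with $c\neq0$. If $\im\lambda>0$, this limit has nonpositive imaginary part for every real $t$, which is impossible. So $\lambda$ and $c$ are real, and $c\sin mt\geqslant0$ for $0<t<\pi$. Hence $m=1$ and $c>0$.
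\end{proof}

\subsection{Jacobi matrices}

Let $J$ be a finite real symmetric Jacobi matrix, $\im z>0$ and $u=(zI-J)^{-1}e_0$. Pairing $Ju=zu-e_0$ with $\bar u$ gives $\im u_0=-\|u\|^2\im z<0$. Lemma~\ref{lem:residues} then yields a positive discrete measure, and Lemma~\ref{lem:Riesz} passes from the truncations to a bounded semi-infinite Jacobi matrix. Symmetry serves only to find the sign of $\im u_0$. In the banded case we shall find that sign by comparing the angles on the two sides of the same equation.

\section{Recursion polynomials and algebraic biorthogonality}\label{sec:recursion}

We first identify the functionals that the measures have to represent. Only \eqref{eq:band} is assumed here, and all sums are finite.

\begin{defi}[Recursion polynomials]
Let $\nu\in\R^{p\times p}$ and $\xi\in\R^{q\times q}$ be lower unitriangular matrices, with indices starting at $1$. For $a\in\{1,\dots,p\}$ and $b\in\{1,\dots,q\}$, the left and right recursion polynomials have the initial values
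\begin{align*}
A^{(a)}_n&=\nu_{n+1,a},\quad 0\leqslant n<p, & B^{(b)}_n&=\xi_{n+1,b},\quad 0\leqslant n<q,
\end{align*}
and, in view of \eqref{eq:band}, are then determined by
\begin{align}\label{eq:recursion}
\sum_mA^{(a)}_mT_{m,n}&=xA^{(a)}_n, & \sum_mT_{n,m}B^{(b)}_m&=xB^{(b)}_n, & n&\in\N_0.
\end{align}
\end{defi}

\begin{defi}[Moment functionals]
Let $e^\nu_a$ be the $a$-th column of $\nu^{-\top}$ and $(e^\xi_b)^\top$ the $b$-th row of $\xi^{-1}$, both continued by zeros to vectors indexed by $\N_0$. We set
\begin{align*}
\ell_{b,a}(f)&\coloneqq(e^\xi_b)^\top f(T)\,e^\nu_a, & f&\in\R[x].
\end{align*}
The functional $\ell^{[N]}_{b,a}$ is defined in the same way with $T^{[N]}$ in place of $T$.
\end{defi}

\begin{pro}[Algebraic biorthogonality]\label{pro:algebraic}
For $k,l\in\N_0$ we have
\begin{align}\label{eq:cyclic}
\sum_{a=1}^pA^{(a)}_k(T)\,e^\nu_a&=e_k, & \sum_{b=1}^q(e^\xi_b)^\top B^{(b)}_l(T)&=e_l^\top,
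\end{align}
and, for every polynomial $f$,
\begin{align}\label{eq:algebraic}
\sum_{a=1}^p\sum_{b=1}^q\ell_{b,a}\big(B^{(b)}_lfA^{(a)}_k\big)=f(T)_{l,k}.
\end{align}
If $k,l\leqslant N$, the same identities hold for $T^{[N]}$ and $\ell^{[N]}_{b,a}$.
\end{pro}
\begin{proof}
Call $g_k$ the first sum in \eqref{eq:cyclic}. For $k<p$, the equality $g_k=e_k$ is a column of $\nu^{-\top}\nu^\top=I$. By \eqref{eq:recursion} we have $\sum_mT_{m,n}g_m=Tg_n$, and clearly $\sum_mT_{m,n}e_m=Te_n$. Both sums end at $m=n+p$ with a nonzero coefficient, so $g_k=e_k$ for all $k$ by induction. The induction step is also valid for $T^{[N]}$ as long as $n+p\leqslant N$. The second identity is the first one for $T^\top$. Substituting both into $e_l^\top f(T)e_k$ gives \eqref{eq:algebraic}.
\end{proof}

\begin{rem}[Uniqueness]\label{rem:unique}
No other linear functionals satisfy \eqref{eq:algebraic} with $f=1$ for all $k,l$. Indeed, the real span of the vectors $(A^{(1)}_k,\dots,A^{(p)}_k)$ contains the constant vectors and, by \eqref{eq:recursion}, is closed under multiplication by $x$. It is therefore $\R[x]^p$. Likewise the vectors $(B^{(1)}_l,\dots,B^{(q)}_l)$ span $\R[x]^q$.
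\end{rem}

\section{Positive bidiagonal factorization and angular variation}

We now state the hypotheses of \cite{BFM} and describe the effect of one bidiagonal factor on a complex vector.

\begin{defi}[Positive bidiagonal factorization]
For $s\geqslant0$, a positive bidiagonal factorization (PBF) of $T+sI$ is an identity
\begin{align}\label{eq:PBF}
T+sI=L_1\cdots L_p\,D\,U_q\cdots U_1.
\end{align}
Here $D$ is diagonal with positive diagonal entries, each $L_a$ is unit lower bidiagonal with positive subdiagonal, and each $U_b$ is unit upper bidiagonal with positive superdiagonal.
\end{defi}

\begin{defi}[Adapted initial conditions]\label{def:adapted}
Given \eqref{eq:PBF}, put
\begin{align*}
\mathcal L_a&\coloneqq L_1\cdots L_{a-1}, & \mathcal U_b&\coloneqq U_{b-1}\cdots U_1,
\end{align*}
with $\mathcal L_1=\mathcal U_1=I$. The first $a$ entries of $\mathcal L_ae_0$ and the first $b$ entries of $e_0^\top\mathcal U_b$ are positive, and their other entries vanish. Let $\Lambda\in\R^{p\times p}$ be the upper unitriangular matrix whose $a$-th column is a positive multiple of $\mathcal L_ae_0$, cut to length $p$. Let $\Upsilon\in\R^{q\times q}$ be the lower unitriangular matrix whose $b$-th row is a positive multiple of $e_0^\top\mathcal U_b$, cut to length $q$. We call $\nu$ and $\xi$ adapted if
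\begin{align}\label{eq:adapted}
\nu^{-\top}&=\Lambda\mathcal A, & \xi^{-1}&=\mathcal B\Upsilon,
\end{align}
where $\mathcal A$ is upper unitriangular, $\mathcal B$ is lower unitriangular, and both have nonnegative entries.
\end{defi}

\begin{defi}[Angular variation]
For $x,y\in\C\setminus\{0\}$ let $\angle(x,y)\coloneqq|\Arg(y/x)|\in[0,\pi]$. The angular variation of a complex vector $u=(u_0,\dots,u_N)^\top$ without zero entries is
\begin{align*}
\Theta(u)\coloneqq\sum_{n=1}^N\angle(u_{n-1},u_n).
\end{align*}
\end{defi}

The number $\angle(x,y)$ is the distance from $x/|x|$ to $y/|y|$ along the unit circle. So it is symmetric, satisfies the triangle inequality, and is unchanged when $x$ and $y$ are multiplied by the same nonzero number. Moreover,
\begin{align}\label{eq:between}
\angle(x,y)+\angle(y,x')=\angle(x,x')\qquad\text{if } y=\alpha x+\beta x'\neq0\text{ with }\alpha,\beta\geqslant0,
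\end{align}
because the direction of $y$ lies on a shortest arc between those of $x$ and $x'$. (If $x$ and $x'$ have opposite directions, then $y$ has the direction of one of them.)

By a \emph{factor} we shall mean a lower or upper bidiagonal matrix of order $N+1$ with nonnegative entries and positive diagonal. Positive diagonal matrices are included.

\begin{lemma}[Corner cutting]\label{lem:cutting}
Let $v\in\C^{N+1}$ be obtained from $u\in\C^{N+1}$ by applying finitely many factors in succession. If none of $u$, $v$ and the intermediate vectors has a zero entry, then
\begin{align}\label{eq:cutting}
\angle(u_0,v_0)+\angle(u_N,v_N)\leqslant\Theta(u)-\Theta(v).
\end{align}
\end{lemma}
\begin{proof}
Consider a single upper factor. Then $v_n$ is a nonnegative combination of $u_n$ and $u_{n+1}$ for $n<N$, and $v_N$ is a positive multiple of $u_N$. By \eqref{eq:between}, and then the triangle inequality,
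\begin{align*}
\Theta(u)=\Theta(u_0,v_0,u_1,v_1,\dots,u_N,v_N)\geqslant\angle(u_0,v_0)+\Theta(v).
\end{align*}
Since $\angle(u_N,v_N)=0$, this is \eqref{eq:cutting}. For a single lower factor, reverse the order of the entries. For several factors, add the inequalities: the right-hand sides telescope, and the triangle inequality applies to the left-hand sides.
\end{proof}

\section{Resolvent and positivity of the Weyl functions}

The following result is the core of the proof.

\begin{teo}[Sign of the resolvent]\label{teo:key}
Let $N\geqslant1$ and let $X$ and $Y$ be products of factors. Assume that at least one of these factors has all its subdiagonal entries positive. Then
\begin{align*}
F(z)\coloneqq e_0^\top X(zI-YX)^{-1}e_0=\sum_k\frac{c_k}{z-\lambda_k},
\end{align*}
where $c_k>0$ and the $\lambda_k$ are real nonnegative eigenvalues of $YX$.
\end{teo}
\begin{proof}
Put $u=(zI-YX)^{-1}e_0$, $v=Xu$ and $w=Yv$. Then
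\begin{align}\label{eq:resolvent}
v_0&=F, & zu&=w+e_0.
\end{align}

We first exclude zero entries. The matrix $YX$ is nonnegative and its first subdiagonal is positive, so $((YX)^n)_{n,0}>0$ for $n\leqslant N$. Hence, for large real $z$, the vector $u=\sum_{n\geqslant0}z^{-n-1}(YX)^ne_0$ has positive entries, and so do its successive images under the factors of $X$ and $Y$. All these entries are rational functions of $z$. They are therefore finite and nonzero outside a finite set.

Take $z$ outside that set with $\theta\coloneqq\Arg z\in(0,\pi)$. Since $w_N=zu_N$, we have $\angle(u_N,v_N)+\angle(v_N,w_N)\geqslant\theta$. Adding \eqref{eq:cutting} for the pairs $(u,v)$ and $(v,w)$ thus gives
\begin{align}\label{eq:loop}
\angle(u_0,F)+\angle(F,w_0)+\theta\leqslant\Theta(u)-\Theta(w)=\Theta(zu)-\Theta(w)\leqslant\angle(zu_0,w_0).
\end{align}
The last step is the triangle inequality, as $zu$ and $w$ differ only in their initial entry. Consequently,
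\begin{align*}
\angle(1,zF)+\theta
&\leqslant\angle(1,zu_0)+\angle(u_0,F)+\theta &&\text{(triangle inequality)}\\
&\leqslant\angle(1,zu_0)+\angle(zu_0,w_0)-\angle(F,w_0) &&\text{(by \eqref{eq:loop})}\\
&=\angle(1,w_0)-\angle(F,w_0) &&\text{(by \eqref{eq:between}, as $zu_0=1+w_0$)}\\
&\leqslant\angle(1,F) &&\text{(triangle inequality).}
\end{align*}
Suppose that $\phi\coloneqq\Arg F$ lies in $(0,\pi)$. Then $\angle(1,zF)=\min\{\phi+\theta,\,2\pi-\phi-\theta\}$, and the inequality just proved reads $\min\{\phi+2\theta,\,2\pi-\phi\}\leqslant\phi$, which is false. Hence $\im F(z)\leqslant0$, and Lemma~\ref{lem:residues} gives the expansion with real $\lambda_k$ and $c_k>0$.

Every pole of $F$ is an eigenvalue of $YX$. If $\lambda_k<0$, then for $z=\lambda_k+\mathrm ir$ and $r\downarrow0$ we would have $\theta\to\pi$ and $\angle(1,F)\to\pi/2$, contrary to $\theta\leqslant\angle(1,F)$.
\end{proof}

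\begin{defi}[Weyl functions]
The Weyl functions of the truncation $T^{[N]}$ are
\begin{align*}
S^{[N]}_{b,a}(z)&\coloneqq(e^\xi_b)^\top\big(zI-T^{[N]}\big)^{-1}e^\nu_a, & a&\in\{1,\dots,p\}, & b&\in\{1,\dots,q\}.
\end{align*}
\end{defi}

\begin{pro}[Discrete measures]\label{pro:discrete}
Assume \eqref{eq:PBF} and \eqref{eq:adapted}, and let $N\geqslant1$. The set $\sigma_N$ of eigenvalues of $T^{[N]}$ lies in $[-s,\infty)$, and there are weights $m^{[N]}_{b,a}(\lambda)\geqslant0$ such that
\begin{align}\label{eq:discrete}
\ell^{[N]}_{b,a}(f)&=\sum_{\lambda\in\sigma_N}m^{[N]}_{b,a}(\lambda)f(\lambda), & f&\in\R[x].
\end{align}
\end{pro}
\begin{proof}
In \eqref{eq:PBF} the lower triangular matrices precede the upper ones, so the identity remains true when each matrix is truncated to order $N+1$. We work with these truncations. Take
\begin{align*}
X&=\mathcal U_b\mathcal L_a, & Y&=L_a\cdots L_p\,D\,U_q\cdots U_b.
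\end{align*}
Theorem~\ref{teo:key} applies, because $L_p$ occurs in $Y$. From $T^{[N]}+sI=\mathcal L_aY\mathcal U_b$ we get $YX=\mathcal L_a^{-1}(T^{[N]}+sI)\mathcal L_a$, and therefore
\begin{align}\label{eq:basic}
e_0^\top\mathcal U_b\big(zI-T^{[N]}\big)^{-1}\mathcal L_ae_0=F(z+s).
\end{align}
By \eqref{eq:adapted}, $e^\nu_a$ is a nonnegative combination of the columns $\mathcal L_{a'}e_0$, $a'\leqslant a$, and $(e^\xi_b)^\top$ is a nonnegative combination of the rows $e_0^\top\mathcal U_{b'}$, $b'\leqslant b$. So each Weyl function is a nonnegative combination of functions \eqref{eq:basic}. With $\sigma\coloneqq\sigma_N\cap[-s,\infty)$, this gives
\begin{align*}
S^{[N]}_{b,a}(z)&=\sum_{\lambda\in\sigma}\frac{m^{[N]}_{b,a}(\lambda)}{z-\lambda}, & m^{[N]}_{b,a}(\lambda)&\geqslant0.
\end{align*}
Comparing the expansions at infinity, we obtain \eqref{eq:discrete} with the sum taken over $\sigma$. For $f=\prod_{\lambda\in\sigma}(x-\lambda)$, the truncated form of \eqref{eq:algebraic} now gives $f(T^{[N]})=0$. Hence $\sigma=\sigma_N$.
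\end{proof}

\section{Spectral Favard theorem}

Let $T$ be bounded and satisfy \eqref{eq:PBF}. By Proposition~\ref{pro:discrete}, and since $T_{0,0}+s>0$, the eigenvalues of all the truncations lie in $[-s,\|T\|_\infty]$. As in \cite{BFM}, the true interval of orthogonality $\Delta$ is the smallest closed interval that contains all of them. It is compact.

\begin{teo}[Favard spectral representation, \cite{BFM}]\label{teo:Favard}
Suppose that
\begin{enumerate}
\item the banded matrix $T$ is bounded, and $T+sI$ has a PBF for some $s\geqslant0$;
\item the initial conditions $\nu$ and $\xi$ of the recursion polynomials satisfy \eqref{eq:adapted}.
\end{enumerate}
Then there are $pq$ nonnegative nondecreasing functions $\psi_{b,a}$, for $a\in\{1,\dots,p\}$ and $b\in\{1,\dots,q\}$, whose Lebesgue--Stieltjes measures are positive, nonzero and supported in $\Delta$, and satisfy
\begin{align}\label{eq:biorthogonality}
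\sum_{a=1}^p\sum_{b=1}^q\int_\Delta B^{(b)}_l(x)\dd\psi_{b,a}(x)\,A^{(a)}_k(x)&=\delta_{k,l}, & k,l&\in\N_0.
\end{align}
These measures are unique.
\end{teo}
\begin{proof}
Let $f$ be a polynomial of degree at most $n$ with $f\geqslant0$ on $\Delta$, and take $N=(n+1)p$. The vectors $T^je^\nu_a$, $j\leqslant n$, vanish beyond the index $N$. Hence $\ell_{b,a}(f)=\ell^{[N]}_{b,a}(f)$, which is nonnegative by \eqref{eq:discrete}. By Lemma~\ref{lem:Riesz}, $\ell_{b,a}$ is integration against a positive measure on $\Delta$. Let $\psi_{b,a}$ be its distribution function. The total mass $(e^\xi_b)^\top e^\nu_a$ is positive, because both vectors are nonnegative and have a positive initial entry. Now \eqref{eq:biorthogonality} is \eqref{eq:algebraic} with $f=1$. Uniqueness follows from Remark~\ref{rem:unique} and Lemma~\ref{lem:Riesz}.
\end{proof}

\begin{coro}[Powers of $T$ and mixed multiple orthogonality]
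Under the hypotheses of Theorem~\ref{teo:Favard}, for $k,l,n\in\N_0$,
\begin{align*}
\sum_{a=1}^p\sum_{b=1}^q\int_\Delta B^{(b)}_l(x)\,x^n\dd\psi_{b,a}(x)\,A^{(a)}_k(x)&=(T^n)_{l,k},\\
\sum_{a=1}^p\int_\Delta x^n\dd\psi_{b,a}(x)\,A^{(a)}_k(x)&=0\quad\text{if } nq+b\leqslant k,\\
\sum_{b=1}^q\int_\Delta B^{(b)}_l(x)\dd\psi_{b,a}(x)\,x^n&=0\quad\text{if } np+a\leqslant l.
\end{align*}
\end{coro}
\begin{proof}
The first formula is \eqref{eq:algebraic}. By \eqref{eq:cyclic}, the other two sums equal $(e^\xi_b)^\top T^ne_k$ and $e_l^\top T^ne^\nu_a$. These vanish in the stated ranges by \eqref{eq:band}.
\end{proof}

\begin{rem}[Support]
The words ``with compact support $\Delta$'' in \cite{BFM} mean that the measures are carried by $\Delta$, which is what is proved there and here. The support need not fill $\Delta$, as the Jacobi matrix of a measure on two disjoint intervals shows.
\end{rem}

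\begin{rem}[Order of the upper factors]
Definition~\ref{def:adapted} gives the matrices $\Lambda$ and $\Upsilon$ as they are used in the positivity proof of \cite{BFM}. In the definition displayed in the arXiv text, the normalizing constants have their index shifted by one and the upper factors appear as $U_1\cdots U_{b-1}$. Positive constants play no role in our argument. The reversed order is a misprint, since the theorem would fail with it.

To see this, let $p=1$, $q=3$, $s=0$, $\mathcal B=I$ and $E_{i,j}=e_ie_j^\top$. Take $L_1=I+E_{1,0}+E_{2,1}$, $D=\diag(2,1,1,\dots)$, $U_1=I+E_{0,1}$, $U_2=I+E_{1,2}$ and $U_3=I$. For $f=(x^2-5x+1)^2$ one finds $f(T)e_0=5e_0-10e_2$, so that $e_0^\top U_1U_2f(T)e_0=-5$. This number stays negative when the vanishing bidiagonal parameters are replaced by a small $\varepsilon>0$. By Remark~\ref{rem:unique}, no positive measure $\mathrm d\psi_{3,1}$ could then exist.
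\end{rem}

\section{Mixed multiple Gaussian quadrature and degrees of precision}\label{sec:Gauss}

The discrete measures of Proposition~\ref{pro:discrete} also give the quadrature formulas of \cite{BFM}.

\begin{teo}[Gaussian quadrature]
Under the hypotheses of Theorem~\ref{teo:Favard}, let $N\geqslant\max(p,q)$ and
\begin{align*}
d_{b,a}(N)\coloneqq\left\lceil\frac{N+2-a}{p}\right\rceil+\left\lceil\frac{N+2-b}{q}\right\rceil-1.
\end{align*}
Then
\begin{align*}
\int_\Delta f(x)\dd\psi_{b,a}(x)&=\sum_{\lambda\in\sigma_N}m^{[N]}_{b,a}(\lambda)f(\lambda), & \deg f&\leqslant d_{b,a}(N).
\end{align*}
For monic $f$ of degree $d_{b,a}(N)+1$ the left-hand side is strictly larger than the right-hand side.
\end{teo}
\begin{proof}
It is enough to consider $f=(x+s)^n$ with $n\leqslant d_{b,a}(N)+1$. By \eqref{eq:PBF}, every entry of $T+sI$ inside the band is positive. The first $a$ entries of $e^\nu_a$ and the first $b$ entries of $e^\xi_b$ are positive, and the others vanish. Expanding the matrix products, we see that $\ell_{b,a}(f)-\ell^{[N]}_{b,a}(f)$ is a sum of positive terms. There is one term for each path $i_0,\dots,i_n$ in $\N_0$ with steps in $[-p,q]$ such that $i_0<b$, $i_n<a$ and some $i_j>N$. A shortest such path rises from $b-1$ to $N+1$ in $\lceil(N+2-b)/q\rceil$ steps and descends to $a-1$ in $\lceil(N+2-a)/p\rceil$ steps. Its length is $d_{b,a}(N)+1$.
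\end{proof}

\begin{rem}
The oscillation theory used in \cite{BFM} says more about the truncations: their eigenvalues are simple and interlace strictly, and no quadrature weight vanishes. These facts are not part of Theorem~\ref{teo:Favard}, and we have neither used nor reproved them.
\end{rem}

\end{document}
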